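# Sharp Bounds on the Distribution of Consumer Welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauthier, Maes, and Malhotra approximate the $n$th moment of the compensating variation to order $n+1$ in the price change, using cross-sectional data. Their remainder depends on individual derivatives that such data do not bound. This paper gives bounds with an explicit remainder. Given a bound on income effects, they hold for finite price changes, any number of goods, and nondifferentiable demand. For regular data along the price line, which with two goods is the whole cross section, I determine the identified set of the entire welfare distribution up to a third-order error. For a price increase and $n\ge2$, the identified set of the $n$th moment is an interval whose length is of exact order $n+1$. The existing formula is its upper endpoint, and the lower endpoint has a closed form. I also obtain sharp results for quantiles and for the coefficient of order $n+2$.

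## 1 Introduction

The evaluation of a tax or an inflationary episode depends on how unequally its costs fall. A cross section shows each household at only one budget, so it reveals the distribution of demand but not individual demand curves.

Gauthier, Maes, and Malhotra (2023, Theorem 1) show that these data are nevertheless informative about every moment of the compensating variation (CV). For a price change of size $\delta$, two moments of demand give $\mathbb E[CV^n]$ up to $O(\delta^{n+2})$. Their theorem holds one smooth population fixed as $\delta\to0$. An analyst faces a fixed price change and an unknown population, and needs the range of values over all populations that fit the data.

A two-good example shows what is at stake. There are no income effects, and after a price increase $r$ demand is uniform on $[1-r,2-r]$. Let $U$ be uniform on $[0,1]$ and let $\{\cdot\}$ denote the fractional part. Two rational populations generate these data:

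$$
x=1+U-r\qquad\text{and}\qquad x=1+\{U+r\}-r .
$$

In the first, everybody substitutes a little. In the second, a few large buyers substitute a lot. For $\delta<1$, integrating demand shows that $CV/\delta$ is uniform on $[1-\delta/2,\,2-\delta/2]$ in the first population and on $[1,\,2-\delta]$ in the second. The means agree, but the variances of the CV are $\delta^2/12$ and $\delta^2(1-\delta)^2/12$. They differ at order $\delta^3$, the order that the approximation is meant to capture.

This paper finds the full range. Theorem 1 bounds every convex functional of the welfare distribution for a finite price change. Theorem 2 shows that the bounds are sharp, even among smooth populations, and describes the identified set of the whole distribution. For the variance, the identified interval has length

$$
\frac{\delta^3}{3}\iint_{\alpha<\beta}\ \inf_{[\alpha,\beta]}m_0\ d\alpha\,d\beta+O(\delta^4),
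$$

where $m_0(z)$ is the observable rate at which consumers substitute past the demand level $z$. The two populations above attain its endpoints to this order.

The bounds are valid for any number of goods. Sharpness is proved up to the remainder $O(\delta^{n+2})$, under a regularity condition, for data on budgets whose prices lie on the line through the old and new prices. These data contain everything used by the CV formula of Gauthier et al. With three or more goods, I do not determine what price variation off that line adds.

**Related literature.** Hausman and Newey (2016) show that average surplus is not identified, and bound it by restricting income effects along the price path. I use the same kind of restriction, but my subject is the higher moments and the distribution. Hoderlein and Vanhems (2018) identify the welfare distribution when consumers keep their rank in the demand distribution. That population turns out to be, to the order studied here, the most unequal one consistent with the data. The use of quantile demands as rational consumers follows Dette, Hoderlein, and Neumeyer (2016) and Hausman and Newey (2016). Kitamura and Stoye (2019) obtain sharp counterfactual bounds by linear programming when there are finitely many budgets. The intersection demands used below come from Blundell, Browning, and Crawford (2003, 2008).

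The probabilistic problem is to couple a continuum of ordered distributions. That the quantile coupling maximizes dispersion is classical; see Pass (2013) for a continuum of marginals. For two ordered marginals, the opposite extreme is the directional coupling of Rogers (1999), Arnold, Molchanov, and Ziegel (2020), and Nutz and Wang (2022). Chen, Lin, and Wang (2022) apply it to sums of two risks. The infimum over an interval and the matching of endpoints of level sets both appear in that literature. Proposition 1 supplies the inequality needed for a continuum of marginals, where a consumer can move many times.

**Outline of the paper.** Section 2 sets up the model. Section 3 proves the bounds and their sharpness. Section 4 treats quantiles and the next order, and Section 5 concludes. The appendix contains the constructions.

## 2 Framework

**Setup and notation.** There are $k+1$ goods and a baseline budget $(\mathbf p_0,y_0)$. Prices move along $\mathbf p(r)=\mathbf p_0+r\mathbf t$, and the price change of interest is $\delta\mathbf t$ with $\delta>0$. Budgets are written $(r,y)$. They range over a compact rectangle $\mathcal B$ on which prices and income are positive and whose interior contains $(0,y_0)$. For a function on $[0,\delta]$, write $\langle\zeta\rangle=\delta^{-1}\int_0^\delta\zeta(r)\,dr$. Subscripts $r,y,\tau$ on smooth functions denote partial derivatives. All processes are jointly measurable.

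**Consumer demand.** Type $\omega$ has a continuous, locally nonsatiated utility function on $\mathbb R^{k+1}_+$ and chooses a maximizer $\mathbf q^\omega(r,y)$. Composite demand is $x^\omega=\mathbf t^\intercal\mathbf q^\omega$. Let $e^\omega(r)$ be the cost of baseline utility at prices $\mathbf p(r)$, so that $CV^\omega=e^\omega(\delta)-y_0$. Fix constants $\bar x>0$ and $B\ge0$.

**Assumption 1.** $B\delta<1$, and $\mathcal B_\delta:=[0,\delta]\times[y_0-\delta\bar x,\,y_0+\delta\bar x]\subseteq\mathcal B$. On $\mathcal B_\delta$, every type satisfies

$$
|x^\omega|\le\bar x,\qquad |x^\omega(r,y)-x^\omega(r,y')|\le B|y-y'|.
$$

Price responses are unrestricted, and income effects are restricted only on $\mathcal B_\delta$. A population is *smooth* if each $x^\omega$ is $C^\infty$ on $\mathcal B$, each derivative is bounded uniformly in $\omega$, and the Slutsky term $c^\omega=x^\omega_r+x^\omega x^\omega_y$ is negative.

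**Data.** Budgets are independent of types, and the analyst knows the law of $\mathbf q^\omega(r,y)$ at each $(r,y)\in\mathcal B$. Two populations are *equivalent* if these laws agree. The identified set $\mathcal I_\delta$ consists of the laws of $CV/\delta$ in equivalent populations that satisfy Assumption 1. It is convex, because populations can be mixed.

**Moments of consumer demand.** Let $M_n(r,y)=\mathbb E[x^\omega(r,y)^n]$. In this notation, the theorem of Gauthier et al. says that a fixed smooth population has $\mathbb E[CV^n]=\mathfrak G_n+O(\delta^{n+2})$, where

$$
\mathfrak G_n:=\delta^nM_n+\frac{\delta^{n+1}}2\Big(D_rM_n+\frac n{n+1}D_yM_{n+1}\Big)
$$

is evaluated at $(0,y_0)$.

## 3 Identification

The argument has three steps. The CV is close to the integral of a decreasing process with observed marginals. An inequality limits how concentrated such an integral can be. Finally, every such process is nearly generated by a rational population that fits the data.

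### 3.1 Intersection demands

Under Assumption 1, the map $z\mapsto z-x^\omega(r,y_0+rz)$ is continuous and strictly increasing on $[-\bar x,\bar x]$, and it has a unique zero $\xi^\omega(r)$. This *intersection demand* is composite demand at the point where the expansion path for $\mathbf p(r)$ meets the baseline budget plane. Its distribution is observed:

$$
F_r(z):=\Pr[\xi^\omega(r)\le z]=\Pr[x^\omega(r,y_0+rz)\le z],\qquad |z|\le\bar x .
$$

**Lemma 1.** *Under Assumption 1, $\xi^\omega$ is nonincreasing on $[0,\delta]$, and*

$$
\xi^\omega(\delta)\le \frac{CV^\omega}\delta\le\xi^\omega(0),\qquad
\Big|\frac{CV^\omega}\delta-\langle\xi^\omega\rangle\Big|\le\frac{B\delta}2\big(\xi^\omega(0)-\xi^\omega(\delta)\big).
$$

*Proof.* Drop $\omega$. Suppose $r<r'$ and $\xi(r)<z<\xi(r')$. Let $\mathbf q,\mathbf q'$ be chosen at $(r,y_0+rz)$ and $(r',y_0+r'z)$. Then $\mathbf t^\intercal\mathbf q<z<\mathbf t^\intercal\mathbf q'$. By Walras's law,

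$$
\mathbf p(r')^\intercal\mathbf q<y_0+r'z,\qquad \mathbf p(r)^\intercal\mathbf q'<y_0+rz .
$$

Each bundle is thus strictly preferred to the other, a contradiction.

The function $e$ is concave, $e(0)=y_0$, and $x(r,e(r))$ is a supergradient at $r$. Hence $|e'|\le\bar x$ while the graph of $e$ is in $\mathcal B_\delta$, so the graph stays there. For $z=(e(r)-y_0)/r$, concavity gives $x(r,y_0+rz)\le z\le x(0,y_0)$, that is, $\xi(r)\le z\le\xi(0)$. Taking $r=\delta$ gives the first pair of inequalities. Moreover, for almost every $r$,

$$
|e'(r)-\xi(r)|\le B\,\big(e(r)-y_0-r\xi(r)\big)\le Br\,\big(\xi(0)-\xi(\delta)\big).
$$

Integrate over $[0,\delta]$. ∎

Call a process $\zeta$ on $[0,\delta]$ *admissible* if its paths are nonincreasing and $\zeta(r)\sim F_r$ for every $r$. Let $\mathcal Z_\delta$ be the set of laws of $\langle\zeta\rangle$ over admissible processes. This set depends only on the data.

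### 3.2 Dispersion along the price path

For $\phi\in C^2(\mathbb R)$, define

$$
\mathfrak A_\phi:=\frac1\delta\int_0^\delta\!\!\int\phi\,dF_r\,dr,\qquad
J(\zeta):=\langle\phi(\zeta)\rangle-\phi(\langle\zeta\rangle).
$$

Every process with marginals $F_r$ satisfies $\mathbb E[\phi(\langle\zeta\rangle)]=\mathfrak A_\phi-\mathbb E[J(\zeta)]$. The first term is observed, so the task is to bound the second. For a bounded, compactly supported $m\ge0$, put

$$
\begin{aligned}
\mathfrak W_\phi(m)&:=\iint_{\alpha<\beta}\Big(\inf_{[\alpha,\beta]}m\Big)\int_0^1s(1-s)\,\phi''\big(\alpha+s(\beta-\alpha)\big)\,ds\,d\alpha\,d\beta\\
&=\int\phi''(z)\iint_{a,b>0}\frac{ab}{(a+b)^3}\Big(\inf_{[z-a,z+b]}m\Big)\,da\,db\,dz .
\end{aligned}\tag{1}
$$

The second line substitutes $z=\alpha+s(\beta-\alpha)$, $a=z-\alpha$, and $b=\beta-z$.

**Proposition 1.** *Let $m\ge0$ be continuous and compactly supported, with*

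$$
F_{r'}(z)-F_r(z)\le(r'-r)\,m(z)\qquad\text{for all }z\text{ and }0\le r<r'\le\delta. \tag{2}
$$

*Then $0\le\mathbb E[J(\zeta)]\le\delta\,\mathfrak W_\phi(m)$ for every admissible $\zeta$ and convex $\phi\in C^2$.*

*Proof.* Let $\sigma(w)$ be the fraction of $[0,\delta]$ on which $\zeta>w$. For a level $z$, put

$$
S^+=\langle(\zeta-z)_+\rangle=\int_0^\infty\sigma(z+b)\,db,\qquad
S^-=\langle(z-\zeta)_+\rangle=\int_0^\infty\big(1-\sigma(z-a)\big)\,da .
$$

Since $\langle\zeta\rangle-z=S^+-S^-$, we have $\langle(\zeta-z)_+\rangle-(\langle\zeta\rangle-z)_+=\min(S^+,S^-)$. Therefore

$$
J(\zeta)=\int\phi''(z)\min(S^+,S^-)\,dz\ \ge0. \tag{3}
$$

It remains to bound $\mathbb E[\min(S^+,S^-)]$ for fixed $z$.

*Step 1: crossing times.* If $0<s<\sigma(w)<s'<1$, then $\zeta(s\delta)>w\ge\zeta(s'\delta)$. By (2), this event has probability at most $\delta(s'-s)m(w)$. So on $(0,1)$ the law of $\sigma(w)$ has a density bounded by $\delta m(w)$.

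Let $m^+(b)$ and $m^-(a)$ be the minima of $m$ on $[z,z+b]$ and $[z-a,z]$. Let $w^+(b)$ and $w^-(a)$ be the minimizers closest to $z$, and define

$$
u(b)=\sigma(w^+(b)),\qquad v(a)=1-\sigma(w^-(a)).
$$

The functions $m^\pm,u,v$ are nonincreasing, and

$$
\sigma(z+b)\le u(b)\le\sigma(z),\qquad 1-\sigma(z-a)\le v(a)\le1-\sigma(z).
$$

On $(0,1)$, the densities of $u(b)$ and $v(a)$ are at most $\delta m^+(b)$ and $\delta m^-(a)$.

*Step 2: a pathwise inequality.* Define

$$
\begin{aligned}
E^+&=\Big\{b:\ 0<u(b)<1,\ \ m^+(b)\le m^-\Big(\tfrac{b\,u(b)}{1-u(b)}\Big)\Big\},\\
E^-&=\Big\{a:\ 0<v(a)<1,\ \ m^-(a)< m^+\Big(\tfrac{a\,v(a)}{1-v(a)}\Big)\Big\}.
\end{aligned}
$$

Take $0<h<\min(S^+,S^-)$. There are unique $b_h,a_h$ with $\int_0^{b_h}u=\int_0^{a_h}v=h$, and both $u(b_h)$ and $v(a_h)$ lie in $(0,1)$. Monotonicity and $u(b)+v(a)\le1$ give

$$
b_h\,u(b_h)\le h\le a_h\big(1-u(b_h)\big),\qquad a_h\,v(a_h)\le h\le b_h\big(1-v(a_h)\big).
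$$

If $m^+(b_h)\le m^-(a_h)$, the first chain shows that $b_h\in E^+$. Otherwise the second shows that $a_h\in E^-$. Integrating over $h$, with $dh=u\,db=v\,da$, yields

$$
\min(S^+,S^-)\le\int_{E^+}u(b)\,db+\int_{E^-}v(a)\,da .
$$

*Step 3: expectations.* By Step 1 and the substitution $s=a/(a+b)$,

$$
\begin{aligned}
\mathbb E\int_{E^+}u\,db&\le\delta\int_0^\infty\!\!\int_0^1s\,m^+(b)\,\mathbb I\Big[m^+(b)\le m^-\big(\tfrac{bs}{1-s}\big)\Big]ds\,db\\
&=\delta\iint\frac{ab}{(a+b)^3}\,m^+(b)\,\mathbb I[m^+(b)\le m^-(a)]\,da\,db .
\end{aligned}
$$

The term for $E^-$ obeys the same bound with $m^-(a)\,\mathbb I[m^-(a)<m^+(b)]$ in the integrand. These two factors add up to $\inf_{[z-a,z+b]}m$. The claim follows from (1) and (3). ∎

### 3.3 Consumer welfare

Let $d_W$ be the Wasserstein-1 distance, and define the observable quantity

$$
\varepsilon_\delta:=\frac{B\delta}2\int\big(F_\delta(z)-F_0(z)\big)\,dz .
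$$

**Theorem 1.** *Suppose Assumption 1 holds.*

*(i) Every law in $\mathcal I_\delta$ is within $d_W$-distance $\varepsilon_\delta$ of $\mathcal Z_\delta$.*

*(ii) If $\phi\in C^2$ is convex, $|\phi'|\le L$ on $[-\bar x,\bar x]$, and $m$ is as in Proposition 1, then*

$$
\mathfrak A_\phi-\delta\,\mathfrak W_\phi(m)-L\varepsilon_\delta\ \le\ \mathbb E\big[\phi(CV/\delta)\big]\ \le\ \mathfrak A_\phi+L\varepsilon_\delta .
$$

*Proof.* By Lemma 1, $\xi$ is admissible and $\mathbb E|CV/\delta-\langle\xi\rangle|\le\varepsilon_\delta$. This proves (i). Proposition 1 then gives (ii). ∎

**Remark 1.** Taylor's theorem gives the alternative bound

$$
|J(\xi)|\le\tfrac18\sup_{[-\bar x,\bar x]}|\phi''|\,\big(\xi(0)-\xi(\delta)\big)^2. \tag{4}
$$

In a fixed smooth population, $\xi(r)=x+rc+O(r^2)$, with $x,c$ evaluated at baseline. Then both (4) and $\varepsilon_\delta$ are $O(\delta^2)$, and $\phi(z)=z^n$ returns the CV expansion of Gauthier et al.

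**Sharpness.** The converse needs a condition on the data. Let $Q(r,y,\tau)$ be the quantile function of $x^\omega(r,y)$.

**Assumption 2.** $Q$ is $C^\infty$ on $\mathcal B\times[0,1]$, with $Q_\tau>0$, $Q_r+QQ_y<0$, $|Q|\le\bar x$, and $|Q_y|\le B$.

From here on $\delta$ is small. In this subsection, constants $C$ and $O(\cdot)$ terms depend only on $Q,\mathcal B,B,\bar x,\phi$, and never on the population. Define

$$
\mu:=-\frac{Q_r+QQ_y}{Q_\tau}>0,\qquad \mu_0(\tau):=\mu(0,y_0,\tau),\qquad \rho(\tau):=\int_0^\tau\frac{ds}{\mu_0(s)} .
$$

Set $m_0(Q(0,y_0,\tau)):=\mu_0(\tau)$, and $m_0:=0$ off the baseline support. In a smooth population, $m_0(z)$ is the density of demand at $z$ times $\mathbb E[-c\mid x=z]$.

The quantile function $K(r,\tau)$ of $F_r$ solves $K=Q(r,y_0+rK,\tau)$. Implicit differentiation gives $K_\tau>0$ and $K_r=-\mu K_\tau$. Hence, inside the support of $F_r$,

$$
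\frac{\partial}{\partial r}F_r(z)=\mu\big(r,y_0+rz,F_r(z)\big)=\mu_0(F_r(z))\,(1+O(\delta)). \tag{5}
$$

In particular, $\varepsilon_\delta=O(\delta^2)$.

A *rank process with speed $\gamma$* is a process $(T_r)_{r\in[0,\delta]}$ in $[0,1]$ with uniform marginals such that $\rho(T_r)-\gamma r$ is nonincreasing. Ranks may fall abruptly but must rise slowly. Since $\rho(T_r)$ has constant mean,

$$
\mathbb E|\rho(T_r)-\rho(T_{r'})|\le2\gamma|r-r'|. \tag{6}
$$

**Lemma 2.** *Under Assumption 2, there is a constant $C_0$ such that the following holds for small $\delta$, with $\gamma_\delta=1-C_0\delta$. For every rank process $T$ with speed $\gamma_\delta$, there is a sequence of smooth equivalent populations satisfying Assumption 1 whose intersection demands $\xi_j$, defined jointly with $T$, obey*

$$
\sup_{r\in[0,\delta]}\mathbb E\,|\xi_j(r)-K(r,T_r)|\to0 .
$$

The proof is in Appendix A.2. The populations reproduce the data exactly on all of $\mathcal B$.

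**Theorem 2.** *Suppose Assumption 2 holds.*

*(i) The Hausdorff distance between $\mathcal I_\delta$ and $\mathcal Z_\delta$ in the metric $d_W$ is $O(\delta^2)$.*

*(ii) For convex $\phi\in C^2$, the identified set of $\mathbb E[\phi(CV/\delta)]$ is an interval with endpoints*

$$
\mathfrak A_\phi-\delta\,\mathfrak W_\phi(m_0)+O(\delta^2)\qquad\text{and}\qquad\mathfrak A_\phi+O(\delta^2).
$$

*(iii) Let $n$ be even, or let $\mathbf t\ge0$. The identified set of $\mathbb E[CV^n]$ is an interval with endpoints*

$$
\mathfrak G_n-\delta^{n+1}\mathfrak W_n+O(\delta^{n+2})\qquad\text{and}\qquad\mathfrak G_n+O(\delta^{n+2}),
$$

*where $\mathfrak W_n:=\mathfrak W_{z^n}(m_0)$ is strictly positive for $n\ge2$.*

*All three statements remain true if only smooth populations are allowed.*

*Proof.* (i) Theorem 1 gives one direction. For the other, let $\zeta$ be admissible and put $T_r=F_r(\zeta(r))$. Almost surely, $\zeta(r)=K(r,T_r)$ for all $r$. For $r<r'$ we have $T_{r'}\le F_{r'}(\zeta(r))$, so by (5) $T$ is a rank process with speed $1+C\delta$.

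With $\kappa=\gamma_\delta/(1+C\delta)$, the process $T_{\kappa r}$ has speed $\gamma_\delta$. By (6), $\mathbb E|T_{\kappa r}-T_r|=O(\delta^2)$. Lemmas 2 and 1 now give a smooth equivalent population with $\mathbb E|CV/\delta-\langle\zeta\rangle|=O(\delta^2)$.

(ii) The set is an interval because populations can be mixed.

*Validity.* Let $m=\mu_0\circ F_0+C\delta$ on $[K(\delta,0),K(0,1)]$, and let it fall linearly to zero within distance $\delta$ of that interval. By (5), condition (2) holds for large $C$. If $[\alpha,\beta]$ lies in the support of $F_0$, the infima of $m$ and $m_0$ over it differ by $O(\delta)$. The other pairs that contribute to the first line of (1) have area $O(\delta)$. Thus $\mathfrak W_\phi(m)=\mathfrak W_\phi(m_0)+O(\delta)$, and Theorem 1 applies.

*Attainment.* By Lemmas 2 and 1, it suffices to find rank processes with speed $\gamma_\delta$ for which $\zeta(r)=K(r,T_r)$ has the required value of $\mathbb E[J(\zeta)]$. Constant ranks give $\mathbb E[J]=O(\delta^2)$ by Taylor's theorem. This settles the upper endpoint.

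For the lower endpoint, draw $T_0$ uniformly and then $\lambda$ uniformly from $(0,\mu_0(T_0))$. Let $I$ be the component of $\{\tau\in(0,1):\mu_0(\tau)>\lambda\}$ that contains $T_0$. The law of $(\rho(T_0),\lambda)$ is Lebesgue measure on its support. Let $\rho(T_r)$ rise at speed $\gamma_\delta$ through $\rho(I)$, restarting at the bottom whenever it reaches the top. This rotation preserves Lebesgue measure, so $T$ is a rank process with speed $\gamma_\delta$.

The interval $(\alpha,\beta)=K(0,I)$ is a component of $\{m_0>\lambda\}$, up to its endpoints, and its length is comparable to $|I|$. Consider the step path equal to $\beta$ before time $s\delta$ and to $\alpha$ afterwards. By (3), the average of its $J$ over $s\in[0,1]$ is

$$
\Gamma(I):=\int_\alpha^\beta\phi''(z)\,\frac{(z-\alpha)(\beta-z)}{2(\beta-\alpha)}\,dz\le C|I|^2 .
$$

Now $\int_0^{a_0}\!\int_0^{b_0}ab(a+b)^{-3}\,db\,da=a_0b_0/(2(a_0+b_0))$. Decomposing the infimum in (1) into level sets therefore gives

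$$
\int_0^\infty\sum_I\Gamma(I)\,d\lambda=\mathfrak W_\phi(m_0),\qquad\text{while}\qquad\int_0^\infty\sum_I|I|\,d\lambda=\int_0^1\mu_0 . \tag{7}
$$

Suppose $|\rho(I)|\ge\delta$. A consumer in $I$ restarts at most once, and those restarting during $dr$ have mass $\gamma_\delta\,dr\,d\lambda$. Their paths $\zeta$ are uniformly within $C\delta$ of the corresponding step path, and both paths have oscillation at most $C|I|$. The derivative of $J$ in a direction $h$ is $\langle(\phi'(\zeta)-\phi'(\langle\zeta\rangle))h\rangle$, so the two values of $J$ differ by at most $C\delta|I|$.

If instead $|\rho(I)|<\delta$, then $\Gamma(I)\le C\delta|I|$. Since $J\ge0$ for every consumer, (7) yields

$$
\mathbb E[J(\zeta)]\ge\gamma_\delta\,\delta\int_0^\infty\sum_I\big(\Gamma(I)-C\delta|I|\big)\,d\lambda=\delta\,\mathfrak W_\phi(m_0)-O(\delta^2).
$$

(iii) Take $\phi(z)=z^n$, or $(z_+)^n$ when $n\ge3$ is odd and $\mathbf t\ge0$. Expanding $\int_0^1K(r,\tau)^n\,d\tau$ in $r$ gives

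$$
\mathfrak A_\phi=M_n+\frac\delta2\int_0^1nQ^{n-1}(Q_r+QQ_y)\,d\tau+O(\delta^2)=\delta^{-n}\mathfrak G_n+O(\delta^2).
$$

Multiply (ii) by $\delta^n$. Positivity of $\mathfrak W_n$ follows from $\mu_0>0$. ∎

**Remark 2.** For $n\ge2$, the worst-case error of $\mathfrak G_n$ is $\delta^{n+1}\mathfrak W_n$ to leading order. The corrected formula $\mathfrak G_n-\frac12\delta^{n+1}\mathfrak W_n$ halves it, and no function of the data does better at this order. There is no conflict with the theorem of Gauthier et al., because the extremal smooth populations vary with $\delta$.

**Remark 3.** The cost-of-living index is $CLI=\log(1+CV/y_0)$. By Lemma 1, uniformly over equivalent populations,

$$
\mathbb E[CLI^n]=y_0^{-n}\Big(\mathbb E[CV^n]-\frac{n}{2y_0}\delta^{n+1}M_{n+1}\Big)+O(\delta^{n+2}).
$$

Theorem 2(iii) therefore gives its sharp bounds as well. The term $nW_{n+1}$ in the CLI formula of Gauthier et al. appears to be spurious: it does not vanish for Cobb–Douglas consumers, whose index is exactly linear in log prices.

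**Remark 4.** An exact and tractable formula for all data and all price changes is unlikely. Split $[0,\delta]$ into $N$ equal parts. On the $i$th part, let demand be $h_i\pm a_i$ with equal probabilities, where $h_i$ falls fast enough that the supports are ordered. Quasi-linear consumers realize every coupling of these laws. With $B=0$, the smallest variance of the CV is zero exactly when the $a_i$ can be split into two groups with equal sums. Computing it is therefore NP-hard. Haus (2015) gives related hardness results for dependence bounds.

## 4 Further results and extensions

### 4.1 Quantiles of consumer welfare

Gauthier et al. also approximate the distribution function of the CV. For a single quantile, the Paasche and Laspeyres bounds of Lemma 1 cannot be improved at second order, even when $B=0$.

**Proposition 2.** *Fix $\tau\in(0,1)$. Under Assumption 1, the $\tau$-quantile of $CV/\delta$ lies in $[F_\delta^{-1}(\tau),F_0^{-1}(\tau)]$. Under Assumption 2, this interval has length of exact order $\delta$, and smooth equivalent populations satisfying Assumption 1 attain each endpoint up to $O(\delta^{3/2})$.*

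The proof is in Appendix A.3.

### 4.2 The next order

Now hold a smooth population fixed, as Gauthier et al. do. Their Proposition 2 states that the coefficient of order $n+2$ is not identified. The next result gives its identified set. Evaluate $x$, $\iota=x_y$, and $c$ at baseline. For $\phi\in C^3$, not necessarily convex, put

$$
R(x,\iota,c):=\tfrac1{24}\phi''(x)\,c^2+\tfrac16\phi'(x)\,\iota\,c .
$$

**Proposition 3.** *(i) Every smooth population satisfies*

$$
\mathbb E[\phi(CV/\delta)]=\mathfrak A_\phi-\delta^2\,\mathbb E[R]+O(\delta^3).
$$

*(ii) Suppose Assumption 2 holds. Let $\mathcal C\subset\mathbb R\times(-\infty,0]$ be compact and convex, with interior containing $\pi(\tau):=(Q_y,\,Q_r+QQ_y)(0,y_0,\tau)$ for every $\tau\in[0,1]$. Over smooth equivalent populations with $(\iota,c)\in\mathcal C$ at baseline, the closure of the set of values of $\mathbb E[R]$ is*

$$
\Big[\int_0^1\underline R_\tau(\pi(\tau))\,d\tau,\ \int_0^1\overline R_\tau(\pi(\tau))\,d\tau\Big],
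$$

*where $\underline R_\tau$ and $\overline R_\tau$ are the convex and concave envelopes of $R(Q(0,y_0,\tau),\cdot,\cdot)$ on $\mathcal C$.*

The proof is in Appendix A.4. For $n\ge2$, the remainder involves the second moment of the substitution effect. A cross section does not bound this moment, which explains why the uniform error is larger by one order.

## 5 Conclusion

Under bounded income effects, the distribution of welfare is that of the integral of a decreasing process with observed marginals, up to a third-order error. For regular data along the price line, nothing more can be learned at that accuracy. The moment formula of Gauthier et al. describes the most unequal population consistent with the data, and subtracting $\delta^{n+1}\mathfrak W_n$ describes the least unequal one. Two questions remain open: how far price variation off the line narrows the bounds with three or more goods, and how far they narrow when the same income-effect bound is imposed at distant budgets.

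## Appendix A: Proofs omitted in the main text

### A.1 From composite demand to preferences

The following is a version of the standard integrability theorem, using the construction of Afriat (1967).

**Lemma A.1.** *Let $x$ be smooth on $\mathcal B$, with $c=x_r+xx_y\le0$. There is a continuous, strictly increasing, quasi-concave utility function under which, at each $(r,y)\in\mathcal B$, every bundle with $\mathbf p(r)^\intercal\mathbf q=y$ and $\mathbf t^\intercal\mathbf q=x(r,y)$ is optimal.*

*Proof.* Extend $x$ to a smooth, compactly supported function on the plane. Let $V(r,y)$ be the value at $0$ of the solution of $e'=x(\cdot,e)$ through $(r,y)$. Then $V_y>0$ and $V_r=-xV_y$.

Take two budgets in $\mathcal B$ and put $d=y'+(r-r')x(r',y')-y$. Parametrize the segment from $(r',y')$ to $(r,y)$ by $s\in[0,1]$, and let $w=(y-y')-(r-r')x$ along it. Then $w(0)=-d$, $dV/ds=V_yw$, and

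$$
\frac{dw}{ds}=-(r-r')^2c-(r-r')x_yw\ \ge\ -(r-r')x_yw .
$$

Hence $w(s)\ge-d\exp\big(-(r-r')\int_0^sx_y\big)$. By compactness, there are constants $0<\ell_0\le\ell_1$ such that

$$
V(r',y')\le V(r,y)+h(d),\qquad h(d):=\max(\ell_0d,\ell_1d).
$$

Define

$$
u(\mathbf q)=\min_{(r,y)\in\mathcal B}\big\{V(r,y)+h(\mathbf p(r)^\intercal\mathbf q-y)\big\}.
$$

This function is continuous, strictly increasing, and quasi-concave. It is at most $V(r',y')$ on the budget $(r',y')$. A bundle that exhausts this budget and has composite $x(r',y')$ satisfies $\mathbf p(r)^\intercal\mathbf q-y=d$, so its utility is at least $V(r',y')$. ∎

Suppose now that a family of such functions $x^\omega$ has the observed law at every budget. With two goods, $x^\omega$ determines the bundle. With more goods, use an independent uniform variable to draw the bundle from its observed conditional law given $\mathbf t^\intercal\mathbf q=x^\omega(r,y)$. On null sets of conditioning values, take any budget-exhausting bundle with that composite. One exists because the feasible composites form a closed interval containing the support. Lemma A.1 then makes the population rational and equivalent. With more than two goods, these consumers are indifferent among bundles that cost the same at both the old and the new prices.

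### A.2 Proof of Lemma 2

*Step 1: smoothing the ranks.* Fix $\delta$ and let $\eta\to0$; constants in this step may depend on $\delta$. Put $P_r=\rho(T_r)$ and extend it by constants outside $[0,\delta]$. Each $P_r$ has the same distribution function $\Pi$. Its density satisfies $\Pi'\le\mu_0\circ\Pi$ on $\mathbb R$, and $\mu_0\circ\Pi$ is Lipschitz.

Let $\varphi$ be a smooth density supported in $[-1,1]$, with distribution function $\Phi$ and rescalings $\varphi_\eta$. Let $\tilde P=\varphi_{\eta^3}*P$, with convolution in $r$. By (6), $\mathbb E|\tilde P_r-P_r|=O(\eta^3)$. Take independent $N_1,N_2\sim\varphi$ and set

$$
Y_r=\tilde P_{r+\eta N_1}+\eta N_2 .
$$

The paths of $Y$ are smooth, with $dY/dr\le\gamma_\delta$. The distribution function of $Y_r$ is

$$
\Psi(r,w)=\int\varphi_\eta(r'-r)\,\mathbb E\Big[\Phi\Big(\frac{w-\tilde P_{r'}}\eta\Big)\Big]dr' .
$$

Replacing $\tilde P$ by $P$ turns this into $(\Pi*\varphi_\eta)(w)$. The replacement changes $\Psi$ and its first derivatives by $O(\eta^3/\eta^2)=O(\eta)$.

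Define $\hat T_r=\Psi(r,Y_r)$. This variable is exactly uniform, and $\hat T_r=\Pi(Y_r)+O(\eta)$. Hence $\sup_r\mathbb E|\hat T_r-T_r|=O(\eta)$. Since $D_w\Psi\ge0$,

$$
\frac{d\hat T}{dr}\le\gamma_\delta\,(\Pi'*\varphi_\eta)(Y)+O(\eta)\le\gamma_\delta\,\mu_0(\hat T)+O(\eta)\le\Big(1-\frac{C_0\delta}2\Big)\mu_0(\hat T) \tag{8}
$$

for small $\eta$. The derivative vanishes outside $[-\delta,2\delta]$, and each derivative of $\hat T$ is bounded uniformly over paths.

*Step 2: extending to all budgets.* Choose $C_1$ with $\mu_0\le(1+C_1|r|+C_1|y-y_0|)\,\mu$ on $\mathcal B\times[0,1]$. Fix a smooth Lipschitz function $\chi\ge0$ that vanishes on $[-1,1]$ and satisfies $\chi(w)\ge|w|-2$. Put

$$
g(y)=1+C_1\delta\bar x\,\chi\Big(\frac{y-y_0}{\delta\bar x}\Big),\qquad
\theta(r,y)=\frac r{g(y)},\qquad
x(r,y)=Q\big(r,y,\hat T_{\theta(r,y)}\big).
$$

Both $g$ and $g'$ are bounded on $\mathcal B$ uniformly in $\delta$. Because $\theta$ is nonrandom, $x$ has the observed law at every budget. Its Slutsky term is

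$$
c=Q_\tau\Big(\hat T'(\theta)\,\frac{1-Q\theta g'}{g}-\mu\Big).
$$

Where $\hat T'(\theta)=0$, this is negative. Elsewhere $|\theta|\le2\delta$, so $r=O(\delta)$ and

$$
1-Q\theta g'=1+O(\delta),\qquad \mu_0\le(1+O(\delta))\,g\,\mu .
$$

These constants depend on neither $C_0$ nor $\eta$. By (8), $c<0$ once $C_0$ is large and $\delta$ is small.

Appendix A.1 now gives a smooth equivalent population. On $\mathcal B_\delta$ we have $g=1$, so $x=Q(r,y,\hat T_r)$. Assumption 1 therefore holds, and $\xi(r)=K(r,\hat T_r)$. Let $\eta\to0$. ∎

### A.3 Proof of Proposition 2

The bounds follow from Lemma 1, and the length of the interval from $K_r<0$. Constants below may depend on $\tau$.

For the lower endpoint, let $\tau'=\tau+M'\delta^{3/2}$, with $M'$ chosen below. Put

$$
I=[\tau'-\sqrt\delta,\tau'],\qquad \nu=\gamma_\delta\min_I\mu_0=\mu_0(\tau)+O(\sqrt\delta).
$$

Keep ranks outside $I$ fixed. Let ranks in $I$ rise at rate $\nu$, restarting at the bottom on reaching the top. This is a rank process with speed $\gamma_\delta$. Let $\zeta(r)=K(r,T_r)$ and $z=K(0,\tau'-\nu\delta)$. Since $K_r=-\mu_0K_\tau$ at $r=0$, we have $z=K(\delta,\tau)+O(\delta^{3/2})$. Define

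$$
H=\min\Big\{\zeta(0),\ \langle\zeta\rangle+\frac{B\delta}2\big(\zeta(0)-\zeta(\delta)\big)\Big\}.
$$

If $T_0\le\tau'-\nu\delta$, then $H\le z$. Consumers with $\tau'-\nu\delta<T_0\le\tau'$ restart once. For them, $\zeta\le z+C\delta$ throughout, $\zeta\le z-\sqrt\delta/C$ after the restart, and $\zeta(0)-\zeta(\delta)\le C\sqrt\delta$. So there is an $M$, independent of $M'$, such that $H\le z$ whenever the restart occurs before $\delta-M\delta^{3/2}$. Later restarts have mass $\nu M\delta^{3/2}$. Choosing $M'>M\max\mu_0$ gives $\Pr[H\le z]>\tau$.

In the populations of Lemma 2, Lemma 1 bounds $CV/\delta$ above by variables that converge in probability to $H$. Their $\tau$-quantiles are therefore eventually at most $z+\delta^2$.

For the upper endpoint, take $\tau'=\tau-M'\delta^{3/2}$ and $I=[\tau',\tau'+\sqrt\delta]$, with $\nu$ defined as before. Put $z=K(\delta,\tau'+\nu\delta)=K(0,\tau)+O(\delta^{3/2})$, and replace $H$ by

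$$
\max\Big\{\zeta(\delta),\ \langle\zeta\rangle-\frac{B\delta}2\big(\zeta(0)-\zeta(\delta)\big)\Big\}.
$$

This is at least $z$ if $T_\delta\ge\tau'+\nu\delta$. By the same estimates, it is also at least $z$ if a restart occurs after time $M\delta^{3/2}$. These events together have probability greater than $1-\tau$, and the conclusion follows as before. ∎

### A.4 Proof of Proposition 3

(i) A smooth population satisfies Assumption 1 for small $\delta$, with its own constants. Uniformly in $\omega$,

$$
\xi(r)=x+cr+O(r^2),\qquad e(r)=y_0+xr+\tfrac12cr^2+O(r^3).
$$

Thus $e'(r)-\xi(r)=\iota\,\big(e(r)-y_0-r\xi(r)\big)+O(r^3)=-\frac12\iota cr^2+O(r^3)$. It follows that

$$
\frac{CV}\delta=\langle\xi\rangle-\frac{\delta^2}6\iota c+O(\delta^3),\qquad J(\xi)=\frac{\delta^2}{24}\phi''(x)c^2+O(\delta^3).
$$

Apply $\phi$ and take expectations.

(ii) Differentiate $\mathbb E[\psi(x^\omega(r,y))]=\int_0^1\psi(Q)\,d\tau$ in $r$ and $y$, for arbitrary smooth $\psi$. As in Hoderlein and Mammen (2007), this gives $\mathbb E[(\iota,c)\mid x=Q(0,y_0,\tau)]=\pi(\tau)$. Jensen's inequality shows that $\mathbb E[R]$ lies in the stated interval.

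Since populations can be mixed, it remains to approach each endpoint. Fix one envelope and $\epsilon>0$. For each $\tau$, some finitely supported law on the interior of $\mathcal C$ has mean $\pi(\tau)$ and an expected value of $R$ within $\epsilon$ of that envelope. Write its atoms as

$$
\pi(\tau)+Q_\tau\cdot(V_2,\ V_1+QV_2), \tag{9}
$$

where the random vector $V=(V_1,V_2)$ has mean zero. By continuity, the same law of $V$ works within $2\epsilon$ for nearby $\tau$.

Choose finitely many such laws and smooth weights $\eta_j\ge0$, compactly supported in their neighborhoods within $(0,1)$. Require $\sum_j\eta_j\le1$, with equality on $[\epsilon,1-\epsilon]$. Draw $\tau$ uniformly. Then draw $V$ from the $j$th law with probability $\eta_j(\tau)$, and otherwise set $V=0$.

Write $w=(r,y-y_0)$ and take $\epsilon'>0$ small. Choose a smooth cutoff $0\le\chi\le1$ that equals one near zero, vanishes on $[\epsilon',\infty)$, and has $|s\chi'(s)|\le\epsilon'$. A cutoff on a logarithmic scale has these properties. The variable $Y(w)=\tau+\chi(|w|)V^\intercal w$ lies in $[0,1]$, with distribution function

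$$
\Psi(w,s)=s+\sum_j\mathbb E_j\int_s^{\,s-\chi(|w|)V^\intercal w}\eta_j .
$$

Since $\mathbb E_j[V]=0$, we have $\Psi=s+O(|w|^2)$, $D_s\Psi=1+O(|w|^2)$, and $D_w\Psi=O(|w|)$, with constants independent of $\epsilon'$.

The rank $T(w)=\Psi(w,Y(w))$ is uniform and equals $\tau$ for $|w|\ge\epsilon'$. Its gradient is $\chi V+O(\epsilon')$, and at $w=0$ it equals $V$ exactly. Set $x=Q(r,y,T(w))$.

For $|w|\le\epsilon'$, the pair $(x_y,c)$ is within $O(\epsilon')$ of the segment from $\pi(\tau)$ to the atom (9). For small $\epsilon'$ it therefore lies in the interior of $\mathcal C$, so $c<0$. Elsewhere $x$ is a quantile demand, and $c<0$ by Assumption 2. Appendix A.1 gives a smooth equivalent population. Its baseline pair $(\iota,c)$ is (9), so $\mathbb E[R]$ is within $O(\epsilon)$ of the chosen endpoint. ∎
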